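\documentclass[12pt,leqno]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\re{\mathrm{Re}\,}
\def\dv{\mathrm{div}}
\def\supp{\mathrm{supp}\,}
\def\R{\mathbb R}

\begin{document}
\begin{center}
{\LARGE\bf Riesz means and loss of derivatives\\ for wave equations below $C^{1,1}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\small\noindent{\bf Abstract:}
We study the number of derivatives lost in $L^p(\R^n)$, at a fixed time, by the wave equation
$\partial_t^2u=\dv(a\nabla u)$, and the order of integration required by its half-wave group.
For smooth coefficients the loss is $(n-1)|1/2-1/p|$, and this is known to persist for $C^{1,1}$
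coefficients when $n=2,3$. We show that immediately below $C^{1,1}$ it jumps to $n|1/2-1/p|$,
the value which holds for all measurable coefficients. In each dimension $n\geq2$ there is one
matrix $a$, with second derivatives in every $L^q$, $q<\infty$, for which no smaller order is
sufficient, whatever $p\neq2$ and $t\neq0$. The order is read off from the growth of the Poisson
semigroup near the imaginary axis. The maximal growth is produced by arrays of weak lenses, which
fold a single wave front of frequency $\lambda$ until it occupies a volume $\lambda^{-o(1)}$.}
\end{quote}

\section{Introduction}

The solutions of a wave equation lose derivatives in $L^p$ when $p\neq2$. In the language of
semigroups, the half-wave group has to be integrated a certain number of times before it acts
on $L^p$. The purpose of this paper is to find this number for coefficients that do not have
two bounded derivatives.

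Let $n\geq2$ and let $a$ be a bounded, measurable, uniformly elliptic field of real symmetric
matrices on $\R^n$. Let $L=-\dv(a\nabla)$ be the associated self-adjoint operator in $L^2(\R^n)$.
We set $P=\sqrt L$ and $s_p=|1/2-1/p|$. The norm $\|T\|_{p\to p}$ of an operator $T$ on $L^2$
is computed on $L^2\cap L^p$, and may be infinite.

\begin{definition}
For $\kappa>0$, the $\kappa$-times integrated Poisson semigroup is
$$
S_\kappa(z)=\frac1{\Gamma(\kappa)}\int_0^z(z-\zeta)^{\kappa-1}e^{-\zeta P}d\zeta,\qquad \re z\geq0 .
$$
Its boundary values $S_\kappa(it)$ are, up to normalization, the Riesz means of $e^{-itP}$.
\end{definition}

The corresponding estimate for the solution of $\partial_t^2u+Lu=0$ with $u(0)=u_0$,
$\partial_tu(0)=u_1$ is
\begin{equation}\label{cauchy}
\|u(t)\|_p\leq C\bigl(\|u_0\|_{W^{\kappa,p}}+\|u_1\|_{W^{\kappa-1,p}}\bigr),
\qquad u_0,u_1\in C_c^\infty(\R^n),
\end{equation}
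where $1<p<\infty$ and $W^{\kappa,p}$ is the Bessel potential space.
For the Laplacian it holds exactly when $\kappa\geq(n-1)s_p$, by Peral \cite{Peral} and Miyachi
\cite{Miyachi}. Seeger, Sogge and Stein \cite{SSS} obtained the same loss for smooth coefficients.
Hassell and Rozendaal \cite{HR} reached $C^{1,1}$ coefficients, for all $1<p<\infty$ if $n=2,3$ and
for a range of $p$ if $n\geq4$. Frey and Portal \cite{FP} went down to Lipschitz coefficients
under a structural assumption, namely that each of them depends on a single variable.
For general $a$, finite propagation speed only gives the order $ns_p$ (Theorem \ref{upper}).

These results leave open the size of the loss for general coefficients of class $C^{1,\theta}$,
$\theta<1$, or Lipschitz. For Strichartz estimates the analogous question was answered in
\cite{SmSo,Tataru,SmTa}: there is an additional loss, which tends to $0$ as $\theta\to1$.
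To our knowledge no sharp result was available for (\ref{cauchy}). The answer turns out to be
of a different nature.

\begin{theorem}\label{main}
For each $n\geq2$ there is a uniformly elliptic diagonal matrix $a$, scalar if $n=2$, which is
smooth outside the origin, equals $I$ outside the unit ball, and satisfies
$a-I\in W^{2,q}(\R^n)$ for all $q<\infty$, such that the following holds for every
$p\in[1,\infty]\setminus\{2\}$, every $t\neq0$ and every $0<\kappa<ns_p$:

(i) $\limsup_{r\to0}r^\kappa\|e^{-(r+it)P}\|_{p\to p}=\infty$;

(ii) neither $S_\kappa(it)$ nor $(1+P)^{-\kappa}e^{-itP}$ is bounded on $L^p$;

(iii) if $1<p<\infty$, there is no constant $C$ for which (\ref{cauchy}) holds.

\noindent
The norm of $a-I$ in any prescribed space $W^{2,q}$, $q<\infty$, can be taken arbitrarily small.
\end{theorem}

In particular $a\in C^{1,\theta}$ for all $\theta<1$. Thus the space $C^{1,1}=W^{2,\infty}$ in
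\cite{HR} cannot be replaced by $\bigcap_{q<\infty}W^{2,q}$, and in the latter class the
critical order is as large as for measurable coefficients.

To treat the Riesz means we use the principle of Cachia \cite[Theorems 4.5 and 4.8]{Cachia}, which refines
\cite{BdL} and an argument of El-Mennaoui (see \cite{CCO}): the order of integration needed for
boundary values, and their rate of convergence at the origin, are determined by the growth of
the holomorphic semigroup near the imaginary axis. For the Poisson semigroup this becomes a
question about volume. At time $z=1/\lambda+it$ a point mass is turned into a wave of frequency
$\lambda$, whose $L^1$ norm is roughly $\lambda^{n/2}$ times the square root of the volume that it
occupies. In a smooth medium this volume is $1/\lambda$. We shall make it $\lambda^{-o(1)}$.

The counterexamples of \cite{SmSo,SmTa} trap a wave in a thin guide, whereas ours disperses it.
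It borrows three ideas: the persistence of convex fronts in dispersing systems \cite{Sinai},
the long time propagation of a wave as a sum of Lagrangian states \cite{Anan,NZ}, and the
counting of overlaps according to angles \cite{Cordoba}.

\section{Holomorphic extension estimates}

We begin with the upper bound. It is known in substance (the method is that of \cite{CGT},
compare \cite{DOS,CCO}), and we include the short proof.

\begin{theorem}\label{upper}
For every measurable $a$ as above and $1\leq p\leq\infty$,
\begin{equation}\label{hol}
\|e^{-zP}\|_{p\to p}\lesssim\Bigl(\frac{|z|}{\re z}\Bigr)^{ns_p},\qquad \re z>0 .
\end{equation}
If $\kappa>ns_p$, then $\|S_\kappa(z)\|_{p\to p}\lesssim|z|^\kappa$ for $\re z\geq0$, and
$\|(1+P)^{-\kappa}e^{-itP}\|_{p\to p}\lesssim(1+|t|)^{ns_p}$ for $t\in\R$.
\end{theorem}

\begin{proof}
We use two standard facts: $\|e^{-\tau L}\|_{1\to2}\lesssim\tau^{-n/4}$ \cite[Ch.~6]{Ouhabaz}, and
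$\cos(\tau P)$ enlarges supports by at most a constant times $|\tau|$ \cite{Sikora}.
The first gives $\|(1+r^2L)^{-n/2}\|_{1\to2}\lesssim r^{-n/2}$. Let $F$ be an even function with
Fourier transform supported in $[-\delta,\delta]$, and let $r>0$. Cutting a function into pieces
carried by cubes of side $\delta$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{cgt}
\|F(P)\|_{1\to1}\lesssim\delta^{n/2}\|F(P)\|_{1\to2}
\lesssim(\delta/r)^{n/2}\sup_\xi\,(1+r|\xi|)^n|F(\xi)| .
\end{equation}
Write $e^{-z|\xi|}=\pi^{-1}\int_\R z(z^2+\tau^2)^{-1}e^{i\tau\xi}d\tau=\sum_{j\geq0}F_j(\xi)$,
by a smooth even dyadic partition in $\tau$, where $F_0$ corresponds to $|\tau|\leq4|z|$ and $F_j$
to $2^j|z|\leq|\tau|\leq2^{j+2}|z|$. The function $F_0$ is the convolution of $e^{-z|\cdot|}$ with a
Schwartz function at scale $1/|z|$, so $|F_0(\xi)|\lesssim(1+|\xi|\re z)^{-n}$. For $j\geq1$,
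integration by parts gives $|F_j(\xi)|\lesssim2^{-j}(1+2^j|z||\xi|)^{-n}$. Hence (\ref{cgt}) yields
(\ref{hol}) for $p=1$, and interpolation with $p=2$ and duality give the general case.

The bound for $S_\kappa$ is the implication (i)$\Rightarrow$(ii) of \cite[Theorem 4.5]{Cachia}.
Indeed, for $\arg z\geq0$ integrate along $[0,|z|]$ and then along the arc
$\zeta=|z|e^{i\theta}$, $0\leq\theta\leq\arg z$. The segment contributes $O(|z|^\kappa)$.
On the arc $|z-\zeta|\approx|z|(\arg z-\theta)$ and $\cos\theta\gtrsim\arg z-\theta$, so the arc
contributes at most $C|z|^\kappa\int_0^{\pi/2}u^{\kappa-1-ns_p}du$. The last assertion follows from
$(1+P)^{-\kappa}e^{-itP}=\Gamma(\kappa)^{-1}\int_0^\infty r^{\kappa-1}e^{-r}e^{-(r+it)P}dr$.
\end{proof}

The converse implication in \cite{Cachia} assumes a bound for $S_\kappa$ on the whole half-plane.
We need a version which uses one boundary point only.

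\begin{lemma}\label{converse}
Let $t,\kappa>0$ and $1\leq p\leq\infty$. If $S_\kappa(it)$ or $(1+P)^{-\kappa}e^{-itP}$ is bounded
on $L^p$, then $\|rPe^{-(r+it)P}\|_{p\to p}\lesssim r^{-\kappa}$ for $0<r\leq1$.
\end{lemma}

\begin{proof}
By (\ref{hol}) the semigroups generated by $-P$ and $-1-P$ are bounded and holomorphic in
sectors. Therefore, for $\beta>0$, $\|P^\beta e^{-rP}\|_{p\to p}\lesssim r^{-\beta}$ for all $r>0$ and
$\|(1+P)^\beta e^{-rP}\|_{p\to p}\lesssim r^{-\beta}$ for $r\leq1$. The second case now follows from
$$
rPe^{-(r+it)P}=rPe^{-rP/2}\cdot(1+P)^\kappa e^{-rP/2}\cdot(1+P)^{-\kappa}e^{-itP}.
$$
In the first case, Cauchy's theorem in the half-strip $\re\zeta\geq0$,
$0\leq\mathrm{Im}\,\zeta\leq t$ gives, for $\xi>0$,
$$
\int_0^{it}(it-\zeta)^{\kappa-1}e^{-\zeta\xi}d\zeta
=\int_0^\infty(it-u)^{\kappa-1}e^{-u\xi}du-e^{i\pi(\kappa-1)}\Gamma(\kappa)\xi^{-\kappa}e^{-it\xi}.
$$
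Multiply by $r\xi^{\kappa+1}e^{-r\xi}$ and substitute $P$ for $\xi$. We obtain
$$
\|rPe^{-(r+it)P}\|_{p\to p}\lesssim r^{-\kappa}\|S_\kappa(it)\|_{p\to p}
+r\int_0^\infty\frac{|it-u|^{\kappa-1}}{(r+u)^{\kappa+1}}\,du\lesssim r^{-\kappa}.
\qedhere
$$
\end{proof}

\section{Optimality of the exponent}

Theorem \ref{main} is a consequence of the following statement, which only involves the
evolution in $L^2$. It is proved in Section \ref{constr}. We write $|D|=\sqrt{-\Delta}$.

\begin{proposition}\label{spread}
There are a matrix $a$ with the regularity, form and smallness stated in Theorem \ref{main}, and
sequences $\lambda_j\to\infty$, $\epsilon_j\to0$, with the following property. For each $t>0$ and
all large $j$ there are compactly supported $f_j,g_j\in L^2$ such that:

(a) $\|f_j\|_2\to1$ and $\|e^{-itP}f_j-g_j\|_2\to0$;

(b) $|\supp f_j|\leq\lambda_j^{-n+\epsilon_j}$ and $\|g_j\|_\infty\leq\lambda_j^{\epsilon_j}$;

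(c) $a=I$ within distance $1/\lambda_j$ of $\supp f_j\cup\supp g_j$;

(d) if $m$ is a bounded Borel function which is continuous at $1$, and $Q$ is $P$ or $|D|$, then
$m(Q/\lambda_j)f_j-m(1)f_j\to0$ and $m(Q/\lambda_j)g_j-m(1)g_j\to0$ in $L^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By complex conjugation and time reversal we may assume $t>0$. Let first $1\leq p<2$.
By (a), (b) and H\"older's inequality,
\begin{equation}\label{holder}
\|f_j\|_p\,\|g_j\|_{p'}\lesssim|\supp f_j|^{s_p}\|g_j\|_\infty^{2s_p}
\leq\lambda_j^{-ns_p+2\epsilon_j}.
\end{equation}
By (a) and (d), $\langle m(P/\lambda_j)e^{-itP}f_j,g_j\rangle\to m(1)$. If $m(1)\neq0$ it follows that
$$
\|m(P/\lambda_j)e^{-itP}\|_{p\to p}\gtrsim\lambda_j^{ns_p-2\epsilon_j}.
$$
Functions of $P$ are equal to their transposes, so this also holds for $p>2$. The choice
$m(\xi)=e^{-\xi}$ proves (i). The choice $m(\xi)=\xi e^{-\xi}$, with Lemma \ref{converse}, proves (ii).

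For (iii), let $k$ be a smooth radial function supported in the open unit ball, with $\hat k=1$
on the unit sphere. Let $1<p<2$ and take
$$
u_0=\lambda_j^nk(\lambda_j\cdot)*f_j,\qquad u_1=i\lambda_j^{-1}\Delta u_0 .
$$
By (c), $Lu_0=-\Delta u_0$. By (d), $u_0-f_j\to0$ in $L^2$ and
$$
\|(P/\lambda_j-1)u_0\|_2\leq\|(L/\lambda_j^2-1)u_0\|_2=\|(\Delta/\lambda_j^2+1)u_0\|_2\to0 .
$$
Hence $u(t)=\cos(tP)u_0-i\lambda_j^{-1}P\sin(tP)u_0=e^{-itP}f_j+o(1)$ in $L^2$, and
$\langle u(t),g_j\rangle\to1$. On the other hand
$\|u_0\|_{W^{\kappa,p}}+\|u_1\|_{W^{\kappa-1,p}}\lesssim\lambda_j^\kappa\|f_j\|_p$.
So (\ref{cauchy}) would imply $1\lesssim\lambda_j^\kappa\|f_j\|_p\|g_j\|_{p'}$, which contradicts
(\ref{holder}). For $p>2$ we repeat this argument with $(\bar g_j,\bar f_j)$ in place of
$(f_j,g_j)$, since $e^{-itP}\bar g_j-\bar f_j\to0$.
\end{proof}

\section{Construction of the coefficient}\label{constr}

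The medium consists of $K$ parallel rows of diverging lenses of width $w$. Each row stretches
a front by a factor $M$, so that the wave coming from one lens illuminates about $M$ lenses of
the next row. At the end the front has been folded into about $M^K$ sheets. The second
derivatives of the coefficient have size $M^3$, whatever $w$ is, and they live on a set whose
measure is small with $w$. We shall take $1/w$ to be a large power of $M$, and the frequency to
be a still larger power, close to $M^K$.

\subsection{Rows of lenses}

Points of $\R^n$ are written $(x,y,v)$ with $x,y\in\R$ and $v\in\R^{n-2}$. If $n=2$ the variable
$v$ is absent. Fix integers $B\geq10$, $K\geq2$ and numbers $0<\eta<1/100$, $R_0\geq1$. Set
$$
w=M^{-B},\qquad \ell=M^{-2}.
$$
Until Section \ref{assemble} the symbols $\lesssim$, $O$, $o$ refer to $M\to\infty$. Implied
constants may depend on $n,B,K,\eta,R_0$, and are uniform in all other data.
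\emph{Exponents denoted by $C$ or $C_1$ depend on $n$ only.}

Let $\chi\in C_c^\infty((1,2))$ satisfy $\chi\geq0$ and $\int\chi=1$, and put
$\chi_k(x)=\chi(M^2(x-k))$. Let $\varphi$ be smooth and $1$-periodic, with $\varphi''(u)=1$ for
$|u|\leq1/2-\eta$. Define
$$
V(x,y)=M^3w^2\varphi(y/w)\sum_{k=0}^{K-1}\chi_k(x),\qquad c=(1+2V)^{-1}.
$$
Row $k$ occupies $k+\ell<x<k+2\ell$, and the derivatives of $V$ of order $m$ are
$O(M^3w^{2-m})$. Let $\vartheta$ be smooth, supported in the unit ball of $\R^{n-1}$, and equal
to $1$ near $0$. Set
$$
a_M=\mathrm{diag}(\tilde c,\tilde c,1,\dots,1),\qquad
\tilde c=\Bigl(1+2V(x,y)\,\vartheta\Bigl(\frac{(y,v)}{M^2w}\Bigr)\Bigr)^{-1}.
$$
The support of $a_M-I$ lies in $[0,K]\times\{|(y,v)|\leq M^2w\}$. Hence
\begin{equation}\label{size}
\|a_M-I\|_\infty\lesssim M^3w^2,\qquad\|a_M-I\|_{W^{2,q}}\lesssim M^3(M^2w)^{1/q}.
\end{equation}
Until Section \ref{assemble}, $a$ is \emph{any} admissible matrix that coincides with $a_M$ in the
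tube $|(y,v)|<1$. All the waves below are supported in $|(y,v)|\lesssim Mw$, where $\tilde c=c$.

The plane eikonal equation $c|\nabla\rho|^2=1$ reads $\rho_x=G(x,y,\rho_y)$, where
$G(x,y,\xi)=(1+2V-\xi^2)^{1/2}$. Its rays, parametrized by $x$, solve
\begin{equation}\label{rays}
y'=Y:=\xi/G,\qquad\xi'=\Xi:=V_y/G,\qquad\rho'=1/(cG).
\end{equation}
For $|\xi|\lesssim Mw$ one has
\begin{equation}\label{jac}
Y_\xi=\frac{1+2V}{G^3}=1+o(1),\quad\Xi_\xi=-Y_y=\frac{\xi V_y}{G^3}=o(1),\quad
\Xi_y=\frac{V_{yy}}G-\frac{V_y^2}{G^3}.
\end{equation}
Let $1\leq R\leq R_0$. We consider the rays issued from the point $(-R,0)$, with $\rho=0$ there,
and label them by their height $\alpha=y(0)$, $|\alpha|\leq w/2$. Each row changes $\xi$ by
$O(Mw)$. So along these rays, for $-R<x\leq K+\ell$,
\begin{equation}\label{parax}
|\xi|+|y|\lesssim Mw,\qquad|\rho-x-R|\lesssim M^3w^2=o(\ell).
\end{equation}

\subsection{Beams}

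The apertures of the lenses are the intervals $I_j=\{|y-jw|\leq(1/2-2\eta)w\}$, $j\in\mathbb Z$.
Let $\beta$ be smooth, with $0\leq\beta\leq1$, with compact support in $|u|<1/2-2\eta$, and
with $\beta(u)=1$ for $|u|\leq1/2-3\eta$. Put $\beta_j(y)=\beta(y/w-j)$.

A \emph{beam of generation} $k\leq K-1$ is a sequence $\gamma=(j_0,\dots,j_k)$ together with an
interval $J_\gamma$ of labels. Beams are defined recursively. The only beam of generation $0$ is
$\gamma=(0)$, with $J_\gamma=I_0$. If $\gamma$ has generation $k$, then
$\alpha\mapsto y(k+1,\alpha)$ is increasing on $J_\gamma$ by the next lemma. The \emph{children} of
$\gamma$ are the sequences $(\gamma,j)$ with $I_j\subset y(k+1,J_\gamma)$, and $J_{(\gamma,j)}$ is
the preimage of $I_j$ in $J_\gamma$. The intervals $J_\gamma$ of one generation are disjoint. We set
$$
b_\gamma(\alpha)=\prod_{i=0}^k\beta_{j_i}(y(i,\alpha))\quad(\alpha\in J_\gamma),
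$$
and $b_\gamma=0$ elsewhere. Let $D_\gamma$ be the region swept by the rays with labels in
$J_\gamma$ for $-R<x\leq k+1+\ell$. We write $y_\alpha=\partial y/\partial\alpha$.

\begin{lemma}\label{beams}
Let $\gamma$ have generation $k$, and let $M$ be large.

(i) $y_\alpha>0$ along the rays of $\gamma$. Thus $\alpha,\xi,\rho,y_\alpha$ are smooth functions
of $(x,y)\in D_\gamma$, and $\nabla\rho=(G,\xi)$. Moreover $y_\alpha=(1+o(1))M^i$ if
$|x-i|\leq\ell$, $0\leq i\leq k+1$, and $y_\alpha\gtrsim M^k$ if $x\geq k-\ell$.

(ii) On $D_\gamma\cap\{x\geq k-\ell\}$ the derivatives of orders one and two of $\xi$, $\rho$,
$\log y_\alpha$ and $b_\gamma$ with respect to $(x,y)$ are $O(w^{-C})$.
\end{lemma}

\begin{proof}
As long as $y_\alpha>0$, the quantity $\sigma=\xi_\alpha/y_\alpha$ satisfies
\begin{equation}\label{ricc}
\sigma'=\Xi_y+(\Xi_\xi-Y_y)\sigma-Y_\xi\sigma^2,\qquad
(\log y_\alpha)'=\Theta:=Y_y+Y_\xi\sigma .
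\end{equation}
For $-R<x\leq\ell$ the rays are straight, $y_\alpha=(x+R)/R$, and $\rho$ is the distance to
$(-R,0)$. In particular $0\leq\sigma\leq2$ for $-1/2\leq x\leq\ell$.

Suppose that $0\leq\sigma\leq2$ at $x=i\leq k$. We have $y(i)\in I_{j_i}$, and by (\ref{parax}) the
ray moves by $O(Mw\ell)=o(w)$ while $i\leq x\leq i+2\ell$. So it stays where $\varphi''=1$, and there
$\Xi_y=(1+o(1))M^3\chi_i\geq0$. By (\ref{ricc}) and (\ref{jac}), $0\leq\sigma\lesssim M$ on
$[i,i+2\ell]$. Since $\int M^3\chi_i=M$ and $M^2\ell=1$, it follows that
$$
\sigma(i+2\ell)=(1+o(1))M,\qquad y_\alpha(x)=(1+o(1))y_\alpha(i)\quad(i\leq x\leq i+2\ell).
$$
For $i+2\ell\leq x\leq i+1+\ell$ the potential vanishes and $Y_\xi$ is constant along the ray. Hence
$$
\frac1{\sigma(x)}=\frac1{\sigma(i+2\ell)}+Y_\xi\cdot(x-i-2\ell),\qquad
\frac{y_\alpha(x)}{y_\alpha(i+2\ell)}=\frac{\sigma(i+2\ell)}{\sigma(x)} .
$$
Thus $0\leq\sigma\leq2$ and $y_\alpha(x)=(1+o(1))My_\alpha(i)$ for $|x-i-1|\leq\ell$. Induction on $i$
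proves (i), the identity $\nabla\rho=(G,\xi)$ being the usual property of characteristics.
It also shows that $0\leq\sigma=\xi_y\lesssim M$ for $x\geq-1/2$.

For (ii), differentiate the equation $\xi_x+Y\xi_y=\Xi$ with respect to $y$. For $m\geq2$ we get,
along each ray,
$$
(\partial_y^m\xi)'=-\bigl((m+1)Y_\xi\sigma+mY_y-\Xi_\xi\bigr)\partial_y^m\xi+Q_m .
$$
Here $Q_m$ is a universal polynomial in $\partial_y\xi,\dots,\partial_y^{m-1}\xi$ and in the partial
derivatives of $Y$ and $\Xi$, which are bounded by powers of $1/w$. Since $\sigma\geq0$, the
coefficient of $\partial_y^m\xi$ is bounded \emph{above} by $1$. At $x=-1/2$ all derivatives of $\xi$
are bounded. Gronwall's inequality and induction on $m$ give
$|\partial_y^m\xi|\lesssim w^{-C}$ for $m\leq4$, with $C$ independent of $K$ and $B$.

The function $\theta=\log y_\alpha$ solves $\theta_x+Y\theta_y=\Theta$, and each factor $\theta$ of
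$b_\gamma$ solves $\theta_x+Y\theta_y=0$. In both cases, for $m=1,2$,
$(\partial_y^m\theta)'+m\Theta\,\partial_y^m\theta$ is a polynomial in $y$-derivatives of $\Theta$ and
in derivatives of $\theta$ of positive order less than $m$. As $\Theta\geq-1$, the same argument
applies. For $\log y_\alpha$ we start at $x=-1/2$. For the $i$-th factor of $b_\gamma$ we start at
$x=i$, where it equals $\beta_{j_i}(y)$. We may also go backwards to $x=i-\ell$, because $\Theta$ is
bounded on $[i-\ell,i]$. Finally, the first order equations above and $\nabla\rho=(G,\xi)$ express
the $x$-derivatives through $y$-derivatives.
\end{proof}

By (i), the interval $y(k+1,J_\gamma)$ has length $(1-4\eta+o(1))Mw$. So each beam has $O(M)$
children, and there are $O(M^k)$ beams of generation $k$. For $k\leq K-2$ let $\tilde b_\gamma$ be
the sum of the $b_{\gamma'}$ over the children $\gamma'$ of $\gamma$. Then
$0\leq\tilde b_\gamma\leq b_\gamma\leq1$. These two functions can differ only where $y(k+1,\alpha)$
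lies in a margin between two lenses, which has length $6\eta w$, or within $w$ of an end of
$y(k+1,J_\gamma)$. Since $y_\alpha(k+1,\cdot)$ is constant up to a factor $1+o(1)$,
\begin{equation}\label{loss}
\int|b_\gamma-\tilde b_\gamma|^2d\alpha\leq7\eta|J_\gamma| .
\end{equation}

\subsection{Sheets and their overlaps}

Fix a nonzero real $\omega\in C_c^\infty(\R^{n-2})$ supported in the unit ball (if $n=2$,
$\omega=1$). For a beam $\gamma$ and a function $b$ on $J_\gamma$, define on $D_\gamma\times\R^{n-2}$
$$
\Phi_\gamma=(\rho^2+|v|^2)^{1/2},\qquad
A_\gamma[b]=b(\alpha)\,(cGy_\alpha)^{-1/2}\rho^{1/2}\,\Phi_\gamma^{-(n-1)/2}\,
\omega\Bigl(\frac v{w\rho}\Bigr).
$$
With $a=\mathrm{diag}(c,c,1,\dots,1)$ and $b$ smooth, these functions solve the eikonal and
transport equations
\begin{equation}\label{wkb}
a\nabla\Phi\cdot\nabla\Phi=1,\qquad2a\nabla\Phi\cdot\nabla A+A\,\dv(a\nabla\Phi)=0 .
\end{equation}
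The first follows from $c|\nabla\rho|^2=1$. For the second, note that the plane vector field
$b^2(Gy_\alpha)^{-1}\nabla\rho=b^2y_\alpha^{-1}(1,Y)$ is divergence free. The function
$H=\Phi^{-n}\omega(v/(w\rho))^2$ is homogeneous of degree $-n$ in $(\rho,v)$. So Euler's identity gives
$$
\dv(A^2a\nabla\Phi)=\frac{b^2}{cGy_\alpha}\bigl(\partial_\rho(\rho^2H)+\rho\,\dv_v(vH)\bigr)=0 .
$$
By Lemma \ref{beams} there is $C_1\geq0$, depending only on $n$, such that for generation $k$
\begin{equation}\label{LA}
|LA_\gamma[b_\gamma]|\lesssim w^{-C_1}M^{-k/2}\qquad(x\geq k-\ell).
\end{equation}
We now choose the frequency $\lambda$, the thickness $1/\mu$ of the front and the initial time $t_0$:
\begin{equation}\label{param}
\lambda=M^Kw^{-C_1-4},\qquad\mu=w\lambda,\qquad t_0=\lambda^{-1}w^{-3}.
\end{equation}
Let $T_0=[t_0,R+1]$ and $T_k=[R+k,R+k+1]$ for $1\leq k\leq K-1$. Fix a nonzero
$\psi\in C_c^\infty((-1,1))$. For $\gamma$ of generation $k$ and $t\in T_k$, the corresponding
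\emph{sheet} is
$$
U_\gamma[b](t)=\nu\,A_\gamma[b]\,e^{i\lambda(\Phi_\gamma-t)}\psi(\mu(\Phi_\gamma-t)),
$$
extended by zero. The constant $\nu>0$ is chosen below. The sheet is supported in
$$
E_\gamma(t)=\{(x,y)\in D_\gamma,\ |v|\leq w\rho,\ |\Phi_\gamma-t|\leq1/\mu\}.
$$
By (\ref{parax}), $x=t-R+o(\ell)$ on this set, and $|E_\gamma(t)|\lesssim Mw^{n-1}/\mu$.
In particular $U_\gamma[b_\gamma](t)\in C_c^\infty(\R^n)$.

By (\ref{rays}), $(cGy_\alpha)^{-1}dx\,dy=d\alpha\,d\rho$. With $v=\rho u$ we find
$$
\|U_\gamma[b](t)\|_2^2=\nu^2\mu^{-1}\|\psi\|_2^2\int\frac{\omega(u/w)^2\,du}{(1+|u|^2)^{n/2}}
\int_{J_\gamma}|b|^2d\alpha .
$$
We choose $\nu$ in such a way that
\begin{equation}\label{norm}
\|U_\gamma[b](t)\|_2^2=\frac1w\int_{J_\gamma}|b|^2d\alpha .\qquad
\text{Then }\ \nu^2\approx\mu w^{1-n}.
\end{equation}
The next lemma shows that the sheets of one generation are almost disjoint.

\begin{lemma}\label{overlap}
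Let $t=R+k+1$ with $0\leq k\leq K-1$. Let $N=\sum_\gamma{\bf1}_{E_\gamma(t)}$, where $\gamma$ runs
over generation $k$. For any Borel functions $h_\gamma$ on $J_\gamma$ with $|h_\gamma|\leq1$,
$$
\int_{N\geq2}\Bigl(\sum_\gamma|U_\gamma[h_\gamma](t)|\Bigr)^2=o(1),\qquad
\Bigl\|\sum_\gamma U_\gamma[h_\gamma](t)\Bigr\|_2^2=\frac1w\sum_\gamma\int|h_\gamma|^2d\alpha+o(1).
$$
If $\psi$ is replaced by one of its derivatives, the norm of the sum remains $O(1)$.
\end{lemma}

\begin{proof}
Consider two rays satisfying (\ref{parax}), and let $\delta y,\delta\xi$ be their differences.
By (\ref{jac}), $|\delta y'|\lesssim|\delta y|+|\delta\xi|$, and
$|\delta\xi'|\lesssim M^3|\delta y|+|\delta\xi|$ inside a row, while $\delta\xi'=0$ outside the rows.
A row has length $M^{-2}$, so across it $|\delta y|+M^{-1}|\delta\xi|$ changes by a bounded factor.
Consequently $|\delta y|+|\delta\xi|$ changes by a factor $O(M)$ between $x=i$ and $x=i+1$, in either
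direction.

Let $\gamma\neq\gamma'$, and let $i\geq1$ be the last index at which they differ. Take a point of
$D_\gamma\cap D_{\gamma'}$ in the strip $|x-k-1|\leq\ell$. The two rays through it cross the line
$x=i$ in different apertures, hence at distance at least $4\eta w$ from each other. Following them
backwards we conclude that
\begin{equation}\label{angle}
|\xi_\gamma-\xi_{\gamma'}|\gtrsim wM^{-(k+1-i)}\quad\text{at that point.}
\end{equation}

Fix $v$. On $E_\gamma(t)\cap E_{\gamma'}(t)$ both $\rho_\gamma$ and $\rho_{\gamma'}$ belong to an
interval of length $O(1/\mu)$ which depends only on $v$. The level curves of $\rho_\gamma$ in question
lie in the strip, where $V=0$. They are graphs over $y$ with $dx/dy=-Y_\gamma=o(1)$. Each of them
meets $D_{\gamma'}$ in an arc, since in the strip $D_{\gamma'}$ is bounded by two lines of slope $o(1)$.
Along this arc
$$
d\rho_{\gamma'}/dy=G_{\gamma'}(Y_{\gamma'}-Y_\gamma).
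$$
By (\ref{angle}) this derivative has constant sign and size $\gtrsim wM^{-(k+1-i)}$. Using
$(\rho_\gamma,y)$ as coordinates and then integrating over $|v|\lesssim w$, we obtain
$$
|E_\gamma(t)\cap E_{\gamma'}(t)|\lesssim w^{n-3}\mu^{-2}M^{k+1-i}.
$$
For given $\gamma$ and $i$, the beam $\gamma'$ is determined by its ancestor of generation $i$, so
there are $O(M^i)$ possibilities. There are $O(M^k)$ beams $\gamma$. Therefore
$$
\int_{N\geq2}N^2\leq2\sum_{\gamma\neq\gamma'}|E_\gamma(t)\cap E_{\gamma'}(t)|
\lesssim w^{n-3}\mu^{-2}M^{2k+1}.
$$
By Lemma \ref{beams}(i) and (\ref{norm}),
\begin{equation}\label{height}
|U_\gamma[h_\gamma](t)|^2\lesssim\mu w^{1-n}M^{-k-1}.
\end{equation}
So the first integral in the statement is $O(M^k\mu^{-1}w^{-2})$, which is $O(w)$ by (\ref{param}).
All cross terms in the square of the sum are supported in $\{N\geq2\}$. The other assertions thus
follow from (\ref{norm}) and $\sum_\gamma|J_\gamma|\leq w$.
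\end{proof}

\subsection{Propagation of the wave}

For $t\in T_k$ let $Z_k(t)=\sum_\gamma U_\gamma[b_\gamma](t)$, the sum being taken over generation $k$.

\begin{lemma}\label{prop}
Let $T_k=[t',t'']$. At both end points $\|Z_k\|_2\lesssim1$ and $\|(L-\lambda^2)Z_k\|_2=o(\lambda^2)$.
Moreover
$$
\|e^{-i(t''-t')P}Z_k(t')-Z_k(t'')\|_2=o(1).
$$
These estimates are uniform in the values of $a$ outside the tube.
\end{lemma}

\begin{proof}
By (\ref{wkb}),
$$
F:=(\partial_t^2+L)Z_k=\nu\sum_\gamma(LA_\gamma[b_\gamma])\,e^{i\lambda(\Phi_\gamma-t)}
\psi(\mu(\Phi_\gamma-t)).
$$
For $t\geq R+k$, the triangle inequality, (\ref{LA}) and the bound for $|E_\gamma(t)|$ give
$$
\|F(t)\|_2\lesssim M^k\,\nu\,w^{-C_1}M^{-k/2}(Mw^{n-1}/\mu)^{1/2}\lesssim w^{-C_1}M^K=w^4\lambda .
$$
It remains to consider $k=0$ and $t_0\leq t\leq R$. There the medium is flat, $\Phi$ is the distance
to $(-R,0,0)$, and $\rho/(Gy_\alpha)=R/G^2$. So the amplitude is $\Phi^{-(n-1)/2}$ times a function of
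the direction, whose derivatives of order $m$ are $O(w^{-m})$. Since $\mu t_0=w^{-2}$, we have
$\Phi\approx t$ on the support, which has volume $O((wt)^{n-1}/\mu)$. Hence
$\|F(t)\|_2\lesssim w^{-2}t^{-2}$. By (\ref{param}), in all cases
\begin{equation}\label{source}
\int_{T_k}\|F(t)\|_2\,dt\lesssim w\lambda,\qquad\sup_{t\in T_k}\|F(t)\|_2\lesssim w^4\lambda^2 .
\end{equation}

Lemma \ref{overlap} applies to $Z_k$ at the time $t''$. If $k\geq1$ it also applies at $t'$, since near
that time
\begin{equation}\label{switch}
Z_k=\sum_{\gamma\text{ of generation }k-1}U_\gamma[\tilde b_\gamma].
\end{equation}
If $k=0$ there is a single sheet. Thus at both end points
$$
\|Z_k\|_2\lesssim1,\qquad\|(\partial_t+i\lambda)Z_k\|_2\lesssim\mu,\qquad
\|(\partial_t^2+\lambda^2)Z_k\|_2\lesssim\lambda\mu .
$$
With (\ref{source}) this gives $\|(L-\lambda^2)Z_k\|_2\lesssim w\lambda^2$, and then
$\|(P-\lambda)Z_k\|_2\lesssim w\lambda$ by the spectral theorem.

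Finally $W=(\partial_t-iP)Z_k$ solves $(\partial_t+iP)W=F$, and at both end points
$W=-2i\lambda Z_k+O(w\lambda)$ in $L^2$. Duhamel's formula and (\ref{source}) complete the proof.
\end{proof}

By (\ref{switch}), (\ref{loss}) and Lemma \ref{overlap}, passing from one generation to the next
costs
$$
\|Z_k(R+k)-Z_{k-1}(R+k)\|_2^2\leq7\eta+o(1).
$$
Define
$$
f=Z_0(t_0),\qquad g={\bf1}_{\{N\leq1\}}Z_{K-1}(R+K),
$$
where $N$ is the multiplicity in Lemma \ref{overlap} for $k=K-1$. That lemma shows that
$\|g-Z_{K-1}(R+K)\|_2=o(1)$. Adding the errors of the $K$ steps, and using (\ref{norm}), we obtain
\begin{equation}\label{out1}
1-6\eta\leq\|f\|_2^2\leq1,\qquad\|e^{-i(R+K-t_0)P}f-g\|_2\leq K\sqrt{7\eta}+o(1).
\end{equation}
The function $f$ is supported in a ball of radius $2t_0$. At each point $g$ is given by at most one
sheet. So (\ref{height}) and (\ref{param}) yield
\begin{equation}\label{out2}
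|\supp f|\lesssim\lambda^{-n}w^{-3n},\qquad\|g\|_\infty\lesssim(\mu w^{1-n}M^{-K})^{1/2}\leq w^{-C}.
\end{equation}
The functions $f$ and $Z_{K-1}(R+K)$ are supported near $x=-R$ and $x=K$ respectively, and $a=I$
within distance $1/4$ of their supports. By Lemma \ref{prop}, each of these two functions $Z$ satisfies
\begin{equation}\label{out3}
\|(L-\lambda^2)Z\|_2=\|(\Delta+\lambda^2)Z\|_2=o(\lambda^2).
\end{equation}

\subsection{Assembling the blocks}\label{assemble}

\begin{proof}[Proof of Proposition \ref{spread}]
For $j\geq1$ we use the preceding construction with
$$
B=4j+10,\quad K=jB,\quad\eta=(10jK)^{-2},\quad R_0=j/\delta_j,
\quad\text{where }\ \delta_j=\frac{2^{-j}}{10K}.
$$
Let $X_j=(0,2^{-j},0)$ and $a_j(X)=a_M((X-X_j)/\delta_j)$. The matrix $a_j-I$ is supported in the
unit ball, within distance $2^{1-j}$ of the origin, and in the tube
$|(y-2^{-j},v)|<\delta_j$. These tubes are pairwise disjoint.

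By (\ref{size}), $\|a_M-I\|_{W^{2,j}}\lesssim M^{-1}$. So we can take $M=M_j$ so large that
$$
\|a_j-I\|_\infty+\|a_j-I\|_{W^{2,j}}\leq2^{-j-1}.
$$
We also require that $\lambda\geq j$, that all the terms $o(1)$ above be at most $1/j$, and that
$1/w$ exceed $\delta_j^{-n}$ and the implied constants in (\ref{out2}). These conditions do not involve
the other blocks, by the uniformity in Lemma \ref{prop}. Set
$$
a=I+\sum_{j\geq j_0}(a_j-I).
$$
This matrix is uniformly elliptic, diagonal, and smooth outside the origin. The series converges in
every $W^{2,q}$, $q<\infty$, and its sum is small in a given $W^{2,q}$ if $j_0$ is large.

Let $t>0$, and let $j\geq j_0$ be so large that $2^{-j}\leq t\leq j$. Then $R=t/\delta_j-K+t_0$
belongs to $[1,R_0]$. The rescaled matrix $a(X_j+\delta_j\,\cdot\,)$ coincides with $a_M$ in the unit
tube. Take the corresponding $f$ and $g$, and put
$$
\lambda_j=\frac\lambda{\delta_j},\qquad
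f_j=\delta_j^{-n/2}f\Bigl(\frac{\cdot-X_j}{\delta_j}\Bigr),\qquad
g_j=\delta_j^{-n/2}g\Bigl(\frac{\cdot-X_j}{\delta_j}\Bigr).
$$
Assertion (a) follows from (\ref{out1}), as $K\sqrt{7\eta}\leq1/j$. Since
$1/w=M^B\leq\lambda^{B/K}\leq\lambda_j^{1/j}$, the bounds (\ref{out2}) give (b) with
$\epsilon_j=C/j$. Assertion (c) was observed before (\ref{out3}). Finally, (\ref{out3}) and
Chebyshev's inequality show that the spectral measures of $f_j$ and $g_j$, for $P/\lambda_j$ and for
$|D|/\lambda_j$, concentrate at the point $1$. This is (d).
\end{proof}

\section{Examples}

\subsection{Lipschitz and H\"older classes}

Theorems \ref{upper} and \ref{main} determine the critical order in every class of coefficients
which contains the compactly supported perturbations of $I$ lying in $\bigcap_{q<\infty}W^{2,q}$.
This covers the classes $C^{1,\theta}$ with $\theta<1$, Lipschitz, H\"older, continuous and
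measurable. In each of them the best exponent in (\ref{hol}) is $ns_p$. For $\kappa>ns_p$ the Riesz
means always converge at the origin with the rate $|t|^\kappa$, which is the tempered case of
\cite{Cachia}. For $\kappa<ns_p$ they may be unbounded at all times $t\neq0$.

For Lipschitz $a$, $1<p<\infty$ and $0\leq\kappa\leq2$, the domain of $(1+P)^\kappa$ in $L^p$ is
$W^{\kappa,p}$, by elliptic regularity and the bounded holomorphic functional calculus \cite{DR}.
By duality the same description holds for negative orders. Since
$(1+P)P^{-1}\sin(tP)=\sin(tP)+\int_0^t\cos(\tau P)d\tau$, Theorem \ref{upper} gives (\ref{cauchy})
for $ns_p<\kappa\leq2$. Thus for $2\leq n\leq4$ the critical exponent in (\ref{cauchy}) itself is
exactly $ns_p$, in the Lipschitz class and in each class $C^{1,\theta}$, $\theta<1$.

\subsection{Smooth coefficients}

The matrices $a_j$ of Section \ref{assemble} are smooth and tend to $I$ in every $W^{2,q}$,
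$q<\infty$. The construction of $f_j,g_j$ and the proof of Theorem \ref{main}(iii) apply to $a_j$ in
place of $a$. Hence, for $t\neq0$ and $\kappa<ns_p$, the best constant in (\ref{cauchy}) for $a_j$
tends to infinity. So the constant in the theorem of Seeger, Sogge and Stein cannot be controlled by
any norm $\|a-I\|_{W^{2,q}}$ with $q<\infty$, even at the price of an additional loss smaller
than $s_p$.

\subsection{Concluding remark}

We have not discussed the Riesz means of the critical order $\kappa=ns_p$, and for $n\geq3$ our
coefficient is not scalar. The main remaining question is where, between $W^{2,\infty}$ and
$\bigcap_{q<\infty}W^{2,q}$, the transition from $(n-1)s_p$ to $ns_p$ takes place. For instance, does
the condition $\nabla^2a\in\mathrm{BMO}$ imply (\ref{cauchy}) for $\kappa>(n-1)s_p$ when $n=2,3$?

\end{document}
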